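\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
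\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Boundary currents beyond polynomial growth,\\ and the sharp threshold for their existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the current carried by gap-filling boundary states equals a coarse index, on manifolds of bounded geometry with arbitrary volume growth and no group action. The hypersurface through which the current is measured need only have subexponential volume in $r$ within distance $r$ of the boundary. No fixed exponential rate suffices. The index also bounds the multiplicity of the absolutely continuous spectrum from below. For the Landau Hamiltonian with unit field we find the exact threshold: domains containing a horn $|y|<c\sqrt{\log x}$ and omitting the opposite half-line have absolutely continuous spectrum in every gap if $c>1$, whereas for each $c<1$ one such domain has its first gap filled with purely singular spectrum.
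\end{abstract}

\section{Introduction}

A Hamiltonian $H_X$ on a manifold $X$ can lose a spectral gap $\Delta$ when it is restricted to a domain $\Omega\subset X$. Ludewig and Thiang \cite{LT} detect this with an integer $\theta$, a Fredholm index attached to a hypersurface $N$ that cuts $\Omega$ in two. Their main result, \cite[Theorem 6.1]{LT}, expresses $\theta$ as the current through $N$, provided that $H_X$ is invariant under a cocompact group of polynomial growth. This excludes the hyperbolic plane, and it leaves open how quickly $N$ has to recede from $\partial\Omega$. A current should also come with absolutely continuous spectrum. Drouot, Shapiro and Zhu \cite{DSZ} prove this for lattice models when the domain and its complement contain parabolic regions, and ask for the spectral type when they only contain arbitrarily large discs.

\medskip

\noindent{\bf Outline.} We determine the geometric condition under which the index is a current. It involves only the volume $\nu(r)$ of the part of a unit neighbourhood of $N$ that lies within distance $r$ of $X\setminus\Omega$. In Section \ref{sec:index} we show that $\theta$ is defined whenever $\nu$ is finite. In Section \ref{sec:current} we prove Theorem \ref{thm:main}: if $\log\nu(r)=o(r)$, then the current operator $J$ through $N$ satisfies
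\[
2\pi\Tr\bigl(J\,g(H_\Omega)\bigr)=\theta\int g(E)\,\dd E
\]
for all bounded Borel $g$ compactly supported in $\Delta$, and $H_\Omega$ has absolutely continuous spectrum of multiplicity at least $|\theta|$ throughout $\Delta$. The growth of $X$ plays no role, because the proof uses only the decay of boundary states \emph{away from} the boundary, which is exponential, and never their decay along it.

The condition on $\nu$ is optimal. For every $\lambda>0$, Theorem \ref{thm:dirac} gives a planar Dirac operator with $\nu(r)=O(e^{\lambda r})$ and $\theta=\pm1$ for which both conclusions fail. For the Landau Hamiltonian the decay is Gaussian, and Theorem \ref{thm:landau} locates the threshold at horns of half-width $\sqrt{\log x}$, including the constant. The positive half is proved in Section \ref{sec:plane}, by correcting the position observable so that only tunnelling from one wall to the other remains. The negative half is proved in Section \ref{sec:singular}, where pairs of resonant holes amplify this tunnelling until it blocks the horn. We do not settle the borderline constant, and the Landau counterexample concerns the first gap only.

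These examples answer the continuum form of the question in \cite{DSZ}: the spectrum in the gap can be purely singular. They also show that \cite[Theorem 6.1]{LT} needs a quantitative transversality hypothesis even for the group $\ZZ^2$; see Remark \ref{rem:LT}.

\medskip

\noindent{\bf Related work:} The index formula for straight edges is due to Kellendonk, Richter and Schulz-Baldes \cite{KRS}. For curved boundaries, the trace formulas of Drouot and Zhu \cite{DZ} and of Martinian and Stoiber \cite{MS} are set in Euclidean space and assume polynomial transversality. The related bulk formula of \cite{LT3} assumes polynomial growth and polynomial excisiveness. Absolutely continuous edge spectrum was obtained by positive commutators in \cite{DP,FGW}, and from an index by Bols and Werner \cite{BW}, using \cite{ABJ}. Becker and Yang \cite{BY} bound its multiplicity for half-spaces, even in a mobility gap. We treat neither mobility gaps nor lattice models. The operator theory in \S\ref{sec:abstract} is a special case of that of Helton--Howe \cite{HH} and Carey--Pincus \cite{CP}, which Thiang and Xia \cite{TX} applied to the bulk Hall conductance. The removal of absolutely continuous spectrum by barriers goes back to Simon and Spencer \cite{SS}.

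\section{The index of a partitioned domain}\label{sec:index}

{\bf Conventions for the rest of the paper.} $X$ is a complete Riemannian manifold of bounded geometry. $H$ is a symmetric differential operator, of first order or of Laplace type, on a Hermitian bundle of bounded geometry. It is uniformly elliptic, and its coefficients are bounded with all covariant derivatives. This includes the periodic operators of \cite{LT}. We write $H_X$ for its self-adjoint closure and $R(z)=(H_X-z)^{-1}$, and we fix a bounded open interval $\Delta$ in the resolvent set.

Let $\Omega\subset X$ be open, let $d(x)=\dist(x,X\setminus\Omega)$, and let $H_\Omega$ be a self-adjoint extension of $H$ on $C_c^\infty(\Omega)$. For a compact interval $I$ put $Q_I=1_I(H_\Omega)$, and let $H_I$ be the restriction of $H_\Omega$ to $\Ran Q_I$. Put $H_\Delta=H_\Omega1_\Delta(H_\Omega)$. The closed $r$-neighbourhood of a set $K$ is $B_r(K)$, and $C_b^\infty$ denotes smooth functions with all derivatives bounded.

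\begin{definition}
Let $\Omega_+\subset\Omega$ be a Borel set, $N$ its boundary in $\Omega$, and $\Pi$ its indicator function. The \emph{interface volume} is
\[
\nu(r)=\vol\{x\in B_1(N):d(x)\le r\}.
\]
The partition is \emph{admissible} if $\nu(r)<\infty$ for all $r$.
\end{definition}

By bounded geometry, this says that all these sets are bounded. It follows from condition (ii) of \cite[Definition 4.2]{LT}. All our partitions are admissible.

Fix $\beta\in C_b^\infty(X;[0,1])$, supported in $B_1(N)$ and equal to $1$ near $N$. Then $\chi=(1-\beta)\Pi$ is smooth on $\Omega$, and the \emph{current operator} $J=i[H,\chi]$ is supported in $B_1(N)$. We assume the following about the boundary condition.
\begin{itemize}
\item[(BC)] $\chi$ preserves $\dom H_\Omega$, and $1_KQ_I$ and $1_KJQ_I$ are trace class for all bounded $K\subset\Omega$ and compact $I$.
\end{itemize}
This holds for Dirichlet conditions on any open set. Indeed, by Caccioppoli's inequality, $\eta Q_I$ and $\eta\nabla Q_I$ are dominated by $\eta'Q_I$ and $\eta'Q_IH_I$ for nested cutoffs $\eta,\eta'\in C_c^\infty(X)$. Each step also gains a Schatten factor from Rellich's embedding, and one iterates. For smooth boundaries, (BC) follows from boundary regularity for local elliptic conditions on first order operators \cite{BB}. It follows likewise for Neumann and Robin conditions, with $\beta$ chosen to have zero normal derivative.

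\subsection{Decay away from the boundary}

We use the Combes--Thomas estimate \cite{CT,Sh}. For $z$ in a compact subset of the resolvent set, and $D$ a differential operator with bounded coefficients and of lower order than $H$, there is $\kappa>0$ with
\begin{equation}\label{eq:CT}
\|1_KDR(z)1_{K'}\|\le Ce^{-\kappa\dist(K,K')}.
\end{equation}

Let $I\subset\Delta$ be compact, and let $\sigma\in C_b^\infty(X)$ be supported in $\{d\ge1\}$. By interior elliptic estimates, $\sigma Q_I$ maps into $\dom H_X$, and $H_X\sigma Q_I-\sigma Q_IH_I=[H,\sigma]Q_I$ is bounded. Multiply this identity by $R(z)$ on the left and by $(H_I-z)^{-1}$ on the right. Integrating over a contour that encloses $I$ and no spectrum of $H_X$ gives
\begin{equation}\label{eq:sylvester}
\sigma Q_I=\frac{i}{2\pi}\oint R(z)\,[H,\sigma]Q_I\,(H_I-z)^{-1}\,\dd z .
\end{equation}

\begin{lemma}\label{lem:decay}
Let $I\subset\Delta$ be compact and $f\in C_c^\infty(\Delta)$. The operators $1_{B_1(N)}Q_I$, $JQ_I$ and $[f(H_\Omega),\Pi]$ are compact. If $\log\nu(r)=o(r)$, they are trace class.
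\end{lemma}

\begin{proof}
Take $\sigma=1$ on $\{d\ge2\}$, and let $D$ be $1$ or $J$. By \eqref{eq:CT} and \eqref{eq:sylvester}, $\|1_{\{d\ge r\}}DQ_I\|\to0$ as $r\to\infty$. With (BC) and admissibility, this makes $1_{B_1(N)}DQ_I$ compact.

If $d(x)\ge6$, the range of $R(z)[H,\sigma]Q_I$ consists of solutions of $Hv=zv$ on $B_3(x)$. On $B_2(x)$, all their Sobolev norms are controlled by their $L^2$ norm on $B_3(x)$. Hence the trace norm satisfies
\begin{equation}\label{eq:local}
\|1_{B_2(x)}DQ_I\|_1\le Ce^{-\kappa d(x)}.
\end{equation}
Cover $B_1(N)$ by the balls $B_2(x_j)$, where $\{x_j\}$ is a maximal $1$-separated subset of $N$. At most $C\nu(r+1)$ of these points have $d(x_j)\le r$. If $\log\nu(r)=o(r)$, then \eqref{eq:local} is summable, and the finitely many balls with $d(x_j)<6$ are covered by (BC).

Finally, let $f_1\in C_c^\infty(\Delta)$ equal $1$ on $\supp f$. Suppressing the argument $H_\Omega$, we have $[f,\chi]=f[f_1,\chi]+[f,\chi]f_1$ and
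\[
[f,\chi]f_1=\int_\RR\hat f(s)\int_0^se^{is'H_\Omega}Jf_1\,e^{i(s-s')H_\Omega}\,\dd s'\,\dd s ,
\]
where $f(E)=\int\hat f(s)e^{isE}\dd s$. The other term is treated by taking adjoints. So $[f,\chi]$ is compact, respectively trace class. The same then holds for $[f,\Pi]$, since $\Pi-\chi$ is supported in $B_1(N)$.
\end{proof}

\subsection{The index}

Let $\varphi$ be a smooth real function, equal to $1$ near $-\infty$ and to $0$ near $+\infty$, with $\varphi'\in C_c^\infty(\Delta)$. By Lemma \ref{lem:decay}, the unitary $u=e^{-2\pi i\varphi(H_\Omega)}$ commutes with $\Pi$ modulo compact operators. We set
\[
\theta=\Index\bigl(\Pi u\Pi:\Ran\Pi\to\Ran\Pi\bigr).
\]
The set of such $\varphi$ is convex, so $\theta$ does not depend on $\varphi$. In the setting of \cite[\S6]{LT}, this is the integer $\theta_{W_+}(\mathrm{Exp}_W[P_S])$, where $W=\overline\Omega$ and $S$ is the spectrum below $\Delta$.

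\section{Quantised currents for arbitrary volume growth}\label{sec:current}

\begin{theorem}\label{thm:main}
Suppose that $\log\nu(r)=o(r)$. Let $g$ be a bounded Borel function vanishing outside a compact subset of $\Delta$. Then $Jg(H_\Omega)$ and $[H_\Delta,\Pi]g(H_\Omega)$ are trace class, and
\begin{equation}\label{eq:main}
2\pi\Tr\bigl(Jg(H_\Omega)\bigr)=2\pi\Tr\bigl(i[H_\Delta,\Pi]\,g(H_\Omega)\bigr)=\theta\int g(E)\,\dd E .
\end{equation}
The absolutely continuous spectrum of $H_\Omega$ has multiplicity at least $|\theta|$ at almost every point of $\Delta$.
\end{theorem}

\begin{remark}
For $g=-\varphi'$, Eq.\ \eqref{eq:main} is the formula of \cite[Theorem 6.1]{LT}, apart from an overall sign. Our sign can be checked on $-i\,\dd/\dd x$ with $\Pi=1_{\{x>0\}}$, where the index is $1$. For $g$ an indicator function, Eq.\ \eqref{eq:main} says that the states in any Borel set of energies carry the current $\theta/2\pi$ times its Lebesgue measure.
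\end{remark}

\begin{example}
(a) Let $H$ be the Landau Hamiltonian on the hyperbolic plane, with Dirichlet conditions. Let $\Omega$ agree with a geodesic half-plane outside a bounded distance from the geodesic, and cut it along a perpendicular geodesic. Then $\nu(r)=O(r)$, so the theorem applies. For the half-plane itself, the index is non-zero in the gap above each Landau level, by \cite{LT2}.

(b) In $\RR^2$, with $N$ contained in the positive $x$-axis, it suffices that $\Omega$ contain $\{x>x_0,\ |y|<w(x)\}$ with $w(x)/\log x\to\infty$.
\end{example}

\subsection{Almost commuting pairs}\label{sec:abstract}

In this subsection there is no hypothesis on the growth of $\nu$.

\begin{definition}
A \emph{switch} on a compact interval $I\subset\Delta$ is a bounded self-adjoint operator $A$ on $\Ran Q_I$ such that $A-Q_I\Pi Q_I$ is compact and $[H_I,A]$ is trace class.
\end{definition}

The next statement can be deduced from the theory of the principal function \cite{HH,CP}. We give a direct proof.

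\begin{proposition}\label{prop:switch}
Let $A$ be a switch on $I$. Then $2\pi\Tr\bigl(g(H_I)\,i[H_I,A]\bigr)=\theta\int g$ for every bounded Borel $g$ vanishing outside the interior $I^\circ$. The absolutely continuous spectrum of $H_\Omega$ has multiplicity at least $|\theta|$ almost everywhere on $I$.
\end{proposition}

\begin{proof}
We write $f$ for $f(H_I)$, and $f$ always lies in $C_c^\infty(I^\circ)$. If $B$ is bounded and self-adjoint with $[H_I,B]$ trace class, then $\mu_B(g)=\Tr(g\,i[H_I,B])$ is a finite signed measure. Duhamel's formula and the Fourier transform show that, for smooth $F$, the commutators $[F(H_I),B]$ and $[H_I,F(B)]$ are trace class, and that
\begin{equation}\label{eq:chain}
\Tr\bigl(g\,i[F(H_I),B]\bigr)=\mu_B(gF').
\end{equation}
Also, if $K$ is compact and $[H_I,K]$ is trace class, then $\Tr[H_I,K]=0$. To see this, reduce to self-adjoint $K$ and compute the trace in an eigenbasis of $K$.

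\smallskip
\noindent{\em Step 1: We replace $A$ by a projection.} By Lemma \ref{lem:decay}, $(A^2-A)f$ is compact. Hence $r(A)f$ is compact for every continuous $r$ that vanishes at $0$ and $1$. Let $p$ be smooth, with $p=0$ on $(-\infty,\frac14]$ and $p=1$ on $[\frac34,\infty)$, and put $A_1=p(A)$. Then $f(A_1-A)$ is compact, so $\mu_{A_1}(f)-\mu_A(f)=i\Tr[H_I,f(A_1-A)]=0$.

If $r\in C_c^\infty(0,1)$, then $r(A)f$ is even trace class. Indeed, choose $\tilde r\in C_c^\infty(0,1)$ and $\tilde f\in C_c^\infty(I^\circ)$ equal to $1$ on the supports of $r$ and $f$. Then
\[
r(A)f\,\bigl(1-\tilde r(A)\tilde f\bigr)=-r(A)\,[f,\tilde r(A)]\,\tilde f
\]
is trace class, and $1-\tilde r(A)\tilde f$ is Fredholm. Thus, for the projection $P=1_{[1/2,\infty)}(A)$, the operator $(P-A_1)f$ is trace class.

\smallskip
\noindent{\em Step 2: We compute the index.} Take $\varphi$ with $\supp\varphi'\subset I^\circ$, and write $u=1+v$. By Step 1, $[u,P]$ is trace class and $(P-Q_I\Pi Q_I)v$ is compact. By triangularity,
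\[
\theta=\Index(1+\Pi v)=\Index(1+Q_I\Pi v)=\Index(1+Pv)=\Index(PuP).
\]
The last index equals $\Tr([u,P]u^*)$ by \cite{ASS}. Since $(P-A_1)v$ and $v(P-A_1)$ are trace class, cyclicity gives $\Tr([v,P-A_1]u^*)=0$. So by \eqref{eq:chain},
\[
\theta=\Tr\bigl(u^*[u,A_1]\bigr)=2\pi\mu_A(-\varphi').
\]
Every real test function on $I^\circ$ with integral $1$ has the form $-\varphi'$. Hence $2\pi\mu_A$ is $\theta$ times Lebesgue measure on $I^\circ$.

\smallskip
\noindent{\em Step 3: We bound the multiplicity.} Write the absolutely continuous subspace of $H_I$ as $\int^\oplus\cH_E\,\dd E$. Write $C=i[H_I,A]=\sum c_j|\phi_j\rangle\langle\phi_j|$, with unit vectors $\phi_j$ and $\sum|c_j|<\infty$. The operator $C(E)=\sum c_j|\phi_j(E)\rangle\langle\phi_j(E)|$ is trace class on $\cH_E$ for almost every $E$. Its trace is the density of $\mu_A$, namely $\theta/2\pi$.

Let $\xi$ be an absolutely continuous vector with $\|\xi(E)\|$ bounded, and put $\xi_s=e^{-isH_I}\xi$. Plancherel's theorem gives
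\[
2\pi\int\langle\xi(E),C(E)\xi(E)\rangle\,\dd E=\int_\RR\langle\xi_s,C\xi_s\rangle\,\dd s=\lim_{s\to\infty}\bigl(\langle\xi_s,A\xi_s\rangle-\langle\xi_{-s},A\xi_{-s}\rangle\bigr).
\]
Since $\xi_s\to0$ weakly, we may replace $A$ by $\Pi$ on the right. The limit therefore has modulus at most $\|\xi\|^2$. So $\|2\pi C(E)\|\le1$ almost everywhere, and $|\theta|=|2\pi\Tr C(E)|\le\dim\cH_E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose a compact interval $I\subset\Delta$ with $\supp g\subset I^\circ$. By Lemma \ref{lem:decay}, $JQ_I$ is trace class and $Q_I\chi Q_I$ is a switch, with $i[H_I,Q_I\chi Q_I]=Q_IJQ_I$. Next, let $f\in C_c^\infty(\Delta)$ equal $1$ on $I$. By the same lemma, modulo trace class operators,
\[
H_\Delta\Pi Q_I=H_\Delta\Pi f(H_\Omega)Q_I\equiv H_\Omega f(H_\Omega)\Pi Q_I\equiv\Pi H_\Delta Q_I .
\]
So $[H_\Delta,\Pi]Q_I$ is trace class, and $Q_I\Pi Q_I$ is a switch too. Apply Proposition \ref{prop:switch} to both switches, and let $I$ exhaust $\Delta$.\qed

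\section{Sharp thresholds in the Euclidean plane}\label{sec:plane}

From now on $X=\RR^2$, the domain $\Omega$ omits the half-line $(-\infty,0]\times\{0\}$, and $\Omega_+=\Omega\cap\{y>0\}$. We consider two Hamiltonians.

The \emph{Landau Hamiltonian} is $H=(-i\partial_x-y)^2-\partial_y^2$, always with Dirichlet conditions. Its gaps are $\Delta_j=(2j-1,2j+1)$ for $j\ge1$. Other field strengths follow by scaling.

\begin{theorem}\label{thm:landau}
Call an open set $\Omega$ as above a \emph{$c$-domain} if it contains the horn $\{x>x_0,\ |y|<c\sqrt{\log x}\}$ for some $x_0>1$. Let $H$ be the Landau Hamiltonian.
\begin{enumerate}
\item[(a)] For every $c>0$ and every $c$-domain, $|\theta|=j$ in the gap $\Delta_j$.
\item[(b)] If $c>1$, every $c$-domain has a switch on every compact interval in $\Delta_j$. In particular, $H_\Omega$ has absolutely continuous spectrum of multiplicity at least $j$ almost everywhere on $\Delta_j$.
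\item[(c)] If $c<1$, there is a $c$-domain with smooth boundary for which the spectrum of $H_\Omega$ in $\Delta_1$ is purely singular. In particular, there is no switch on any interval in $\Delta_1$.
\end{enumerate}
\end{theorem}

The \emph{Dirac operator} is $H=-i\sigma_1\partial_x-i\sigma_2\partial_y+m\sigma_3$, with Pauli matrices $\sigma_i$ and gap $\Delta=(-m,m)$. Here we take $\Omega\subset\{x>0\}$ with smooth boundary of bounded geometry and outward normal $(n_1,n_2)$. We impose the self-adjoint local elliptic condition
\begin{equation}\label{eq:bc}
u_2=-is\,(n_1+in_2)\,u_1\quad\text{on }\partial\Omega,
\end{equation}
where $s\in C_b^\infty(\partial\Omega)$ takes values in a compact subset of $(0,\infty)$.

\begin{theorem}\label{thm:dirac}
For every $\lambda>0$ there are $m$, $\Omega$ and $s$ such that $\nu(r)=O(e^{\lambda r})$ and $|\theta|=1$, while the spectrum of $H_\Omega$ in $(-m/2,m/2)$ is purely singular. In particular, there is no switch on any interval in $(-m/2,m/2)$.
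\end{theorem}

\begin{remark}\label{rem:LT}
In both examples, the spectrum fills the gap because $\theta\ne0$. Yet neither operator in Theorem \ref{thm:main} is trace class if $g$ is continuous and non-zero somewhere in the singular interval. Otherwise $Q_I\chi Q_I$ or $Q_I\Pi Q_I$ would be a switch on a small interval $I$. The domain in Theorem \ref{thm:landau}(c) satisfies all the hypotheses of \cite[Theorem 6.1]{LT}, so the trace in that theorem need not exist. The summation in \cite[Proposition 6.9]{LT} requires a bound on $\nu$. The $K$-theoretic results of \cite{LT} are not affected.
\end{remark}

\subsection{Computation of the index}

The following lemma contains Theorem \ref{thm:landau}(a). It adapts the cut-and-paste argument of \cite[\S4]{LT}.

\begin{lemma}\label{lem:index}
Suppose that $\Omega$ contains $\{x>x_0,\ |y|<w(x)\}$, where $w(x)\to\infty$. Then $|\theta|=j$ for the Landau Hamiltonian in $\Delta_j$, and $|\theta|=1$ for the Dirac operator.
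\end{lemma}

\begin{proof}
Decreasing $w$, we may assume that it is smooth and increasing on $[0,\infty)$, with bounded derivatives. Consider two such systems on $\Omega$ and $\Omega'$ that agree in the upper half-plane outside a bounded set. Extend their resolvents $R_\Omega,R_{\Omega'}$ at a non-real point by zero. Choose $\zeta$, smooth with bounded derivatives on $\Omega\cup\Omega'$, that vanishes on a large disc. Outside a larger disc, let $\zeta=1$ on $\{y>0\}\cup\{x>0,\ y\ge-w/2\}$, and let $\zeta=0$ on $\{x<0,\ y<0\}\cup\{x>0,\ y\le-w/2-1\}$.

Then $\zeta$ maps $\dom H_\Omega$ into $\dom H_{\Omega'}$, and $\zeta R_\Omega-R_{\Omega'}\zeta=R_{\Omega'}[H,\zeta]R_\Omega$. The resolvents are locally compact and satisfy the Combes--Thomas estimate. The distance from $\{y>0\}$ tends to infinity along the support of $[H,\zeta]$. So $\Pi(R_\Omega-R_{\Omega'})\Pi$ is compact. Resolvent functions span a dense subspace of $C_0(\RR)$, so the two indices agree.

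Replacing $\Pi$ by $1-\Pi$ only changes the sign of the index. So we may equally well keep the lower half and change the upper one. In two steps we reach the half-plane $\{x>0\}$, with $s=1$ in the Dirac case. There $\Pi u\Pi$ is a Wiener--Hopf operator. Up to sign, its index is the signed number of band functions crossing the gap. For the Landau Hamiltonian, $j$ monotone bands cross $\Delta_j$ \cite{DP}. For the Dirac operator there is the single band $E=\pm k$, with eigenfunction proportional to $e^{-mx}$.
\end{proof}

\subsection{Wide horns}

The Landau resolvent has the integral kernel $e^{i(x-x')(y+y')/2}G_z(r)$, where $r$ is the distance between $(x,y)$ and $(x',y')$, and
\begin{equation}\label{eq:green}
G_z(r)=\frac{\Gamma(a)}{4\pi}\,e^{-r^2/4}\,U(a,1,r^2/2),\qquad a=\frac{1-z}{2}.
\end{equation}
Here $U$, and later $M$, are Kummer's functions \cite[Ch.\ 13]{DLMF}, and $U(a,1,\xi)\sim\xi^{-a}$ as $\xi\to\infty$. So \eqref{eq:CT} improves to
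\begin{equation}\label{eq:gauss}
\|1_KDR(z)1_{K'}\|\le Ce^{-r^2/4+Cr},\qquad r=\dist(K,K').
\end{equation}
For $r\ge1$, this remains true with covariant derivatives of any order on both sides of $R(z)$.

\begin{proof}[Proof of Theorem \ref{thm:landau}(b)]
Put $w=c\sqrt{\log x}$, and enlarge $x_0$ so that $w(x_0)\ge10$. For $l=1,\dots,4$ let $V_l=\{x\ge x_0+l,\ |y|\le w-l\}$. Choose $\sigma,\tilde\sigma\in C_b^\infty(\RR^2)$ with $1_{V_4}\le\sigma\le1_{V_3}$ and $1_{V_2}\le\tilde\sigma\le1_{V_1}$, and with $\sigma$ supported in $\{d\ge1\}$.

Fix $I\subset\Delta_j$. Split $[H,\sigma]Q_I=C_++C_-$, where $C_+=\Pi[H,\sigma]Q_I$. By interior regularity, $\|1_KC_\pm\|_1$ is bounded uniformly over unit squares $K$. Set
\[
Y_\pm=\frac{i}{2\pi}\oint R(z)\,C_\pm\,(H_I-z)^{-1}\,\dd z .
\]
Then $H_XY_\pm-Y_\pm H_I=C_\pm$, and $Y_++Y_-=\sigma Q_I$ by \eqref{eq:sylvester}. Thus $Y_+$ and $Y_-$ are the parts of a state that come from the upper and the lower wall. Define
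\[
T=\chi Q_I+\tilde\sigma(1-\chi)Y_+-\tilde\sigma\chi Y_-:\ \Ran Q_I\to\dom H_\Omega .
\]
The last two terms are compact by \eqref{eq:gauss}, because the walls recede from the $x$-axis. So $T-\Pi Q_I$ is compact. Moreover,
\[
H_\Omega T-TH_I=[H,\chi]Q_I+[H,\tilde\sigma(1-\chi)]Y_+-[H,\tilde\sigma\chi]Y_-+\tilde\sigma\bigl((1-\chi)C_+-\chi C_-\bigr).
\]
We show that this is trace class, by restricting its values to three regions.

On the bounded region $\{|y|\le2,\ -2\le x\le x_0+5\}$, each term is trace class by (BC) and \eqref{eq:gauss}. On $\{|y|\le2,\ x>x_0+5\}$, the sum is $[H,\chi](Q_I-Y_+-Y_-)=0$. Elsewhere $\chi=\Pi$ is locally constant. The sum then equals $-[H,\tilde\sigma]Y_-$ for $y>0$, and $[H,\tilde\sigma]Y_+$ for $y<0$.

In these last two operators, $R(z)$ connects one wall to the other. Cut both walls into unit squares and apply \eqref{eq:gauss}. For any $\epsilon>0$, the trace norm is at most
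\[
C_\epsilon\sum_{n,n'\ge x_0}\exp\Bigl(-\tfrac{1-\epsilon}{4}\bigl[(n-n')^2+(w(n)+w(n'))^2\bigr]\Bigr)\le C_\epsilon'\sum_nn^{-(1-\epsilon)c^2}.
\]
This is finite for small $\epsilon$, since $c>1$. So the self-adjoint part of $Q_IT$ is a switch, and Proposition \ref{prop:switch} applies.
\end{proof}

\section{Gap filling by singular spectrum}\label{sec:singular}

\subsection{Barriers}

Both counterexamples are smooth domains in $\{x>0,\ |y|<C+x\}$. They satisfy
\begin{equation}\label{eq:HS}
\Tr\bigl(1_{\{x\le r\}}Q_I1_{\{x\le r\}}\bigr)\le C_I(1+r)^2
\end{equation}
for all compact $I$. This follows from domination of the heat kernel in the Landau case, and from uniform elliptic estimates in the Dirac case. A \emph{solution at energy $E$} is a function $u$, locally in $\dom H_\Omega$, with $Hu=Eu$.

\begin{lemma}\label{lem:barrier}
Let $\Delta'$ be an open interval. Suppose that for each $E\in\Delta'$ and all large $n$ there is a smooth function $\eta(x)$, equal to $1$ for $x\le2^n$ and to $0$ for $x\ge2^{n+1}$, such that
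\[
\|[H,\eta]u\|\le e^{-n^2}\|1_{\{x\le2^{n+1}\}}u\|
\]
for all solutions $u$ at energy $E$. Then the spectrum of $H_\Omega$ in $\Delta'$ is purely singular.
\end{lemma}

\begin{proof}
By \eqref{eq:HS} and the generalised eigenfunction expansion \cite{PSW}, the spectral measure is carried by energies $E$ that have a non-zero solution $u$ with $(1+x)^{-2}u\in L^2$. For such $E\in\Delta'$ and all large $n$, the unit vector $v=\eta u/\|\eta u\|$ is supported in $\{x\le2^{n+1}\}$ and satisfies $\|(H_\Omega-E)v\|\le\epsilon_n:=e^{-n^2/2}$.

Let $S_n$ be the set of energies in a fixed compact interval for which such a vector exists. The measure $\Tr(1_{\{x\le2^{n+1}\}}1_{(\cdot)}(H_\Omega)1_{\{x\le2^{n+1}\}})$ gives mass at least $3/4$ to $[E-2\epsilon_n,E+2\epsilon_n]$ for each $E\in S_n$. By \eqref{eq:HS}, $S_n$ is therefore covered by $C4^n$ intervals of length $8\epsilon_n$. Hence $\liminf S_n$ is a Lebesgue null set.
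\end{proof}

\subsection{Proof of Theorem \ref{thm:dirac}}

First let $m=1$. Consider the strip $|y|<h$ with constant $s$, so that \eqref{eq:bc} reads $u_2=\pm su_1$ at $y=\pm h$. At momentum $k$ and energy $|E|<1$, the eigenvalue equation is
\[
(k+\partial_y)u_1=(1+E)u_2,\qquad u_1''=\mu^2u_1,\qquad\mu=\sqrt{k^2+1-E^2}.
\]
Put $a_+=s(1+E)$ and $a_-=(1-E)/s$. Inserting a combination of $e^{\pm\mu y}$ into the boundary conditions gives the determinant condition $(a_++a_--2\mu)e^{2\mu h}=(a_++a_-+2\mu)e^{-2\mu h}$, that is,
\begin{equation}\label{eq:disp}
\mu\coth(2\mu h)=\tfrac12(a_++a_-).
\end{equation}
With $\mu_E=\sqrt{1-E^2}$, the left side is at least $\mu_E(1+2e^{-4h})$, and the right side is $\mu_E+\frac12(\sqrt{a_+}-\sqrt{a_-})^2$. Given $|E_0|\le\frac12$, choose $s=\sqrt{(1-E_0)/(1+E_0)}$. The right side is then $\mu_E+O((E-E_0)^2)$. So the strip has no spectrum within distance $2\delta$ of $E_0$, where $\delta=c_0e^{-2h}$ for an absolute constant $c_0>0$.

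Let $u$ be a solution at an energy $E$ with $|E-E_0|\le\delta$, on the piece $|x|\le\lceil\delta^{-3}\rceil$ of this strip. Let $\Sigma_l$ be its squared norm on $|x|\le l$. Cutting $u$ off between $|x|=l$ and $|x|=l+1$, the gap gives $\Sigma_l\le C\delta^{-2}(\Sigma_{l+1}-\Sigma_l)$. Iterating, $\Sigma_1$ is at most $e^{-c/\delta}$ times the squared norm on the whole piece.

We can cover $[-\frac12,\frac12]$ by $O(\delta^{-1})$ such energy windows, and the corresponding pieces have total length $O(e^{8h})$. For $h=\frac19n\log2$ and $n$ large, they fit into the middle half of $[2^n,2^{n+1}]$. Join all the pieces by interpolating $s$ and the width smoothly, and close the domain at its left end. Lemma \ref{lem:barrier} applies on $(-\frac12,\frac12)$, and $|\theta|=1$ by Lemma \ref{lem:index}. Along $N$ we have $d\ge\frac19\log x-C$, so $\nu(r)=O(e^{9r})$. A dilation by $1/m$ changes the mass to $m$ and this bound to $O(e^{9mr})$. Take $m=\lambda/9$.\qed

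\subsection{A resonant hole near a straight wall}

We turn to the Landau Hamiltonian. Let $E$ lie in a compact interval $I\subset(1,3)$, write $R=R(E)$, let $h$ be large, and put
\[
t=e^{-h^2}.
\]
We write $X\lesssim Y$ or $X=O_*(Y)$ if $\|X\|\le e^{o(h^2)}Y$ uniformly for $E\in I$. We write $X\approx Y$ if $|X|\lesssim Y\lesssim|X|$. Inner products are antilinear in the first variable. We will put walls at $y=\pm2h$ and holes at $y=\pm h$. Then tunnelling between opposite holes and leakage from a hole to its wall both have size $t$.

\medskip

\noindent{\bf The wall.} Let $\cH^1$ be the Dirichlet form domain on $\{y<2h\}$, and $\cH^{-1}$ its dual. Up to a magnetic translation, these do not depend on $h$. The fibre of $H$ at momentum $\xi$ is $H(\xi)=-\partial_y^2+(y-\xi)^2$. Its lowest eigenvalue $\lambda(\xi)$ increases from $1$ to $\infty$ with $\lambda'>0$, and its other eigenvalues exceed $3$ \cite{DP}. Let $\lambda(k)=E$, so that $k=2h+O(1)$. Let $\psi=e^{ikx}\psi_0(y)$ be the edge mode, normalised by $\lambda'(k)\|\psi_0\|^2=1$. Since $\psi_0$ is a parabolic cylinder function,
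\begin{equation}\label{eq:weber}
|\psi_0(2h-r)|=e^{-r^2/2+O(r)}\qquad(r\to\infty),
\end{equation}
and $\psi_0'$ obeys the same upper bound. Fix $L\in[h^3,2h^3]$ with $e^{ikL}=1$.

Let $\cG$ be the Fourier multiplier given by the principal value of $(H(\xi)-E)^{-1}$. It is symmetric, and $\cG(H-E)v=v$ for every $v\in\cH^1$ that decays superexponentially in $x$. The symbol
\[
(H(\xi)-E)^{-1}-\frac{e^{-(\xi-k)^2}}{\xi-k}\,|\psi_0\rangle\langle\psi_0|
\]
is analytic in a strip $|\mathrm{Im}\,\xi|\le c$. It is uniformly bounded there from the dual of the fibre form domain to the form domain, since $H(\xi)$ is a small form perturbation of $H(\mathrm{Re}\,\xi)$. So it defines an operator $\cH^{-1}\to\cH^1$ that remains bounded with weights $e^{\pm cx}$. The subtracted term has the kernel $\frac i2\,\mathrm{erf}(\frac{x-x'}{2})\,\psi(x,y)\overline{\psi(x',y')}$.

Consequently, let $F\in\cH^{-1}$ be supported in a vertical strip of width $L$. Then $\cG F=O_*(\|F\|)$ in $\cH^1$ on every strip of width $L$. At distance $r$ to the right or to the left of the support, respectively,
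\begin{equation}\label{eq:far}
\cG F=\pm\tfrac i2\langle\psi,F\rangle\,\psi+O_*(e^{-cr}\|F\|).
\end{equation}
Let $\sigma(y)$ be $1$ for $y\le2h-2$ and $0$ for $y\ge2h-1$. If $F$ is also supported in $y\le2h-3$, then applying $\cG$ to $(H-E)\sigma RF$ gives
\begin{equation}\label{eq:reflect}
\cG F=\sigma RF-\cG[H,\sigma]RF .
\end{equation}

\medskip

\noindent{\bf The hole.} Let $\gamma v$ be the restriction of $e^{-ix(y+h)/2}v$ to the circle of radius $\rho$ about $p=(0,h)$. The phase passes to the rotationally symmetric gauge about $p$. We give the circle its normalised measure and write $\one$ for the constant function. Consider the self-adjoint operators
\[
S_0=\gamma R\gamma^*,\qquad S=\gamma\cG\gamma^*\qquad\text{from }H^{-1/2}\text{ to }H^{1/2}.
\]
Let $\cR v(x,y)=v(-x,-y)$, which commutes with $H$, and put $T=\gamma R\cR\gamma^*$. The operator $T$ is self-adjoint and describes tunnelling to the opposite hole. By \eqref{eq:gauss} and \eqref{eq:weber}, $T=O_*(t)$ and $\gamma\psi=O_*(t^{1/2})$.

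\begin{lemma}\label{lem:hole}
For large $h$ there are a radius $\rho$, in a compact subset of $(0,\infty)$ depending only on $I$, and a vector $e=\one+O_*(t^{1/4})$, such that
\[
Se=0,\qquad\|q-\langle\one,q\rangle e\|\le C\|Sq\|\quad\text{for all }q\in H^{-1/2}.
\]
Moreover, $\alpha:=\langle e,\gamma\psi\rangle\approx t^{1/2}$, and $\tau:=\langle e,Te\rangle$ is real with $\tau\approx t$.
\end{lemma}

\begin{proof}
Here $a=(1-E)/2\in(-1,0)$. In the symmetric gauge, the solutions of $Hv=Ev$ with angular momentum $n$ have radial part $r^{|n|}e^{-r^2/4}F(r^2/2)$. The function $F$ solves Kummer's equation with parameters $(a,|n|+1)$ or $(a+|n|,|n|+1)$, according to the sign of $n$. The regular solution is $M$ and the decaying one is $U$. In the second case, with $n\ne0$, both are positive.

For the first case we use the identities \cite[\S13.3]{DLMF}
\[
U'(a,b,\xi)=-aU(a+1,b+1,\xi)>0,\qquad U(a,b+1,\xi)=U(a,b,\xi)-U'(a,b,\xi).
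\]
They show that $U(a,1,\cdot)$ increases from $-\infty$ to $\infty$, with a simple zero $\xi_0$, and that $U(a,b,\xi_0)<0$ for integers $b\ge2$. The Wronskian $MU'-M'U$ is a positive multiple of $-1/\Gamma(a)>0$, so $M(a,1,\xi_0)>0$. All non-constant terms in the power series of $M(a,b,\cdot)$ are negative and increase with $b$. So $M(a,b,\xi_0)>0$ for all $b\ge1$.

Let $\rho_0=\sqrt{2\xi_0}$. The operator $S_0$ commutes with rotations. Its kernel function has a logarithmic singularity, so it is elliptic of order $-1$, and it depends continuously on $(E,\rho)$. If $S_0q=0$, then $R\gamma^*q$ solves the interior and exterior Dirichlet problems. So at $\rho=\rho_0$, the null space of $S_0$ consists of the constants. For $\rho$ near $\rho_0$, $S_0$ is therefore uniformly invertible on distributions of mean zero.

Any solution near the closed disc satisfies the mean value formula
\[
\langle\one,\gamma v\rangle=m_\rho\,v(p),\qquad m_\rho=e^{-\rho^2/4}M(a,1,\rho^2/2),
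\]
and $m_\rho>0$ near $\rho_0$. Thus $\langle\one,S_0\one\rangle=m_\rho G_E(\rho)$, which has a simple zero at $\rho_0$.

By \eqref{eq:reflect} and \eqref{eq:gauss}, $S-S_0=O_*(t^{1/4})$, and this difference is continuous in $\rho$. The Schur complement of $S$ onto the constants is therefore a continuous real function of $\rho$, equal to $m_\rho G_E(\rho)+O_*(t^{1/4})$. Choose $\rho=\rho_0+o(1)$ to be a zero of it. This gives $e$, normalised by $\langle\one,e\rangle=1$, and the inequality. The mean value formula finally yields
\[
\alpha=m_\rho\psi(p)+O_*(t^{3/4}),\qquad\tau=m_\rho^2G_E(2h)+O_*(t^{5/4}).
\]
We have $\psi(p)\approx t^{1/2}$ by \eqref{eq:weber}, and $G_E(2h)\approx t$ by \eqref{eq:green}.
\end{proof}

\subsection{The perforated strip}

Let $D$ be the strip $|y|<2h$ with the closed discs of radius $\rho$ about $(nL,\pm h)$, $n\in\ZZ$, removed. Let $H_D$ be the Dirichlet operator. Let $Z$ be the union of the vertical strips $|x-nL\pm L/4|\le2$. The next estimate says that $H_D$ has a gap of size about $t$ at $E$, but behaves away from the holes as if the gap had size about $1$.

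\begin{proposition}\label{prop:strip}
Let $u\in\dom H_D$ have compact support, and let $(H-E)u=f_1+f_2$ with $f_1$ supported in $Z$. Then
\[
\|1_Zu\|+t^{1/2}\|u\|\lesssim\Phi:=\|f_1\|+t^{-1/2}\|f_2\|.
\]
\end{proposition}

\begin{proof}
Let $\gamma_n^+$ be the translate of $\gamma$ by $nL$, and put $\gamma_n^-=\gamma_{-n}^+\cR$. Norms of sequences are $\ell^2$ norms over $n$.

\smallskip
\noindent{\em Step 1: Reduction to one wall.} Extend $u$ by zero to the holes. On the full strip,
\[
(H-E)u=f_1+f_2+\sum_{n,\pm}(\gamma_n^\pm)^*q_n^\pm,
\]
where the $q_n^\pm\in H^{-1/2}$ are the jumps of the normal derivative. Let $\zeta(y)$ be $0$ for $y\le-2h+1$ and $1$ for $y\ge-2h+2$, and put $v=\zeta u-\sigma R[H,\zeta]u\in\cH^1$. This function has Gaussian decay in $x$. The source $[H,\zeta]u$ lies at the lower wall and has $\cH^{-1}$ norm at most $C\|u\|$. So \eqref{eq:gauss} gives
\begin{gather}
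F:=(H-E)v=\sum_{n,\pm}(\gamma_n^\pm)^*q_n^\pm+\zeta f_1+\zeta f_2+O_*(t^4\|u\|),\notag\\
1_{\{y\ge0\}}(v-u)=O_*(t\|u\|),\qquad(\gamma_n^+v)_n=O_*(t^{9/4}\|u\|),\label{eq:vu}
\end{gather}
where the error in $F$ is measured in $L^2$.

\smallskip
\noindent{\em Step 2: Edge amplitudes.} Let $F_n$ be the part of $F$ in the cell $|x-nL|<L/2$. Put $A_n=i\sum_{j<n}\langle\psi,F_j\rangle$. Since $\langle\psi,F\rangle=0$, this sequence decays rapidly in both directions. Write $\tilde A_n=\frac12(A_n+A_{n+1})$ and $\delta A_n=A_{n+1}-A_n$. Applying \eqref{eq:far} to $v=\sum_j\cG F_j$ gives, on the $n$-th cell,
\begin{equation}\label{eq:cell}
v=\tilde A_n\psi+\cG F_n+w_n .
\end{equation}
The sequence $(w_n)$ is $O_*(\|(F_n)\|)$. On the middle parts $|x-nL|\le L/3$, which contain the holes and $Z$, it is $O_*(t^{10}\|(F_n)\|)$, because $L\ge h^3$.

The same construction for $\cR u$ gives a sequence $A_n'$, and we put $B_n=A'_{1-n}$. Define
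\[
\cA=\|\tilde A\|+\|\tilde B\|,\qquad\cN=\|1_Zu\|+t^{1/2}\|u\|+t^{1/2}\|q\|+\cA,\qquad\cE=\Phi+t^{1/2}\cN .
\]
We will prove $\cN\lesssim\cE$. The term $t^{1/2}\cN$ can then be absorbed, which gives the proposition.

On $Z$, the contribution of $q_n^\pm$ to $\cG F_n$ is $O_*(t^{1/2}\|q_n^\pm\|)$, by \eqref{eq:far} and \eqref{eq:weber}. So \eqref{eq:vu} and \eqref{eq:cell}, for $u$ and for $\cR u$, give
\begin{equation}\label{eq:apriori}
\|1_Zu\|+t^{1/2}\|u\|\lesssim\cA+t^{1/2}\|q\|+\cE .
\end{equation}

\smallskip
\noindent{\em Step 3: Equations for the amplitudes.} Apply $\gamma_n^+$ to \eqref{eq:cell}, noting that $\gamma_n^+\psi=\gamma\psi$. By \eqref{eq:reflect} and \eqref{eq:gauss}, $\gamma_n^+\cG(\gamma_n^-)^*=T+O_*(t^{9/4})$. By \eqref{eq:far}, $f_1$ contributes $O_*(t^{1/2}\|f_1\|)$, while $f_2$ contributes $O_*(\|f_2\|)$. With \eqref{eq:vu}, we obtain
\begin{equation}\label{eq:dirichlet}
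Sq_n^++Tq_n^-+\tilde A_n\,\gamma\psi=O_*(t^{1/2}\cE).
\end{equation}
Since $\psi$ is $O_*(t^4)$ on the lower circles, the definition of $A_n$ gives
\begin{equation}\label{eq:jump}
\delta A_n=i\langle\gamma\psi,q_n^+\rangle+O_*(\cE).
\end{equation}
The corresponding equations for $\cR u$ are obtained by exchanging $q^+$ and $q^-$, and replacing $\tilde A$ by $\tilde B$ and $\delta A$ by $-\delta B$.

From \eqref{eq:dirichlet}, $Sq^\pm=O_*(\cE)$. So Lemma \ref{lem:hole} gives $q_n^\pm=c_n^\pm e+O_*(\cE)$, with $c_n^\pm=\langle\one,q_n^\pm\rangle$. Pair \eqref{eq:dirichlet} with $e$, and insert this expansion there and in \eqref{eq:jump}:
\begin{equation}\label{eq:system}
\begin{aligned}
\tau c_n^-+\alpha\tilde A_n&=O_*(t^{1/2}\cE),&\qquad\delta A_n&=i\bar\alpha c_n^++O_*(\cE),\\
\tau c_n^++\alpha\tilde B_n&=O_*(t^{1/2}\cE),&\qquad\delta B_n&=-i\bar\alpha c_n^-+O_*(\cE).
\end{aligned}
\end{equation}

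\smallskip
\noindent{\em Step 4: Summation by parts.} The number $\omega=|\alpha|^2/\tau$ is real, and $\omega\approx1$. Eliminating $c^\pm$ gives a discrete massive Dirac equation,
\[
\delta A_n=-i\omega\tilde B_n+O_*(\cE),\qquad\delta B_n=i\omega\tilde A_n+O_*(\cE).
\]
Hence
\[
0=\sum_n\delta(A^*B)_n=\sum_n\bigl(\delta A_n^*\,\tilde B_n+\tilde A_n^*\,\delta B_n\bigr)=i\omega\bigl(\|\tilde A\|^2+\|\tilde B\|^2\bigr)+O_*(\cE\cA),
\]
where $*$ is complex conjugation. So $\cA\lesssim\cE$. Then \eqref{eq:system} gives $t^{1/2}\|q\|\lesssim\cE$, and \eqref{eq:apriori} gives $\cN\lesssim\cE$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:landau}(c)}

Choose $c<c_1<1$ and $\epsilon>0$ with $c_1^2(1+3\epsilon)<1$. Let $\ell=\lceil t^{-\epsilon}\rceil$, and call the piece $|x|\le(\ell+\frac12)L$ of $D$ the \emph{barrier} for $E$. Let $u$ be a solution on it at an energy $E'$ with $|E'-E|\le t^{1+\epsilon}$. For $0\le l\le\ell$, let $N_l$ be the squared norm of $u$ on $\bigl||x|-lL-L/4\bigr|\le2$. Let $\eta_l(x)$ be a cutoff that falls from $1$ to $0$ between $|x|=lL+L/4$ and $|x|=lL+L/4+1$.

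Apply Proposition \ref{prop:strip} to $\eta_lu$, with $f_1=[H,\eta_l]u$ and $f_2=(E'-E)\eta_lu$. We have $t^{-1/2}\|f_2\|\le t^{\epsilon}t^{1/2}\|\eta_lu\|$, so this term is absorbed by the left side. Caccioppoli's inequality gives $\|f_1\|^2\le CN_l$. Thus $\sum_{j<l}N_j\le KN_l$, with $K=e^{o(h^2)}$. The partial sums of the $N_j$ therefore grow geometrically, and for large $h$,
\begin{equation}\label{eq:opaque}
N_0\le(1+1/K)^{-\ell}\|u\|^2\le\exp(-t^{-\epsilon/2})\,\|u\|^2 .
\end{equation}

Now take $h=c_1\sqrt{n\log2}$, so that $t=2^{-c_1^2n}$. Cover $I$ by $O(t^{-1-\epsilon})$ windows $[E-t^{1+\epsilon},E+t^{1+\epsilon}]$ with $E\in I$. For large $n$, the corresponding barriers have total length at most $t^{-1-3\epsilon}\le2^{n-1}$. So they fit side by side into the middle half of $[2^n,2^{n+1}]$. Their holes lie outside $|y|\le c\sqrt{\log x}$, because $c<c_1$.

These statements hold for each compact $I$ once $n$ is large. Hence they hold for all large $n$ with intervals $I=I_n$ that exhaust $(1,3)$ sufficiently slowly. Join the resulting groups of barriers by widening the strip smoothly, and close the domain at its left end. This gives a $c$-domain $\Omega$ with smooth boundary.

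Every energy in $(1,3)$ lies in one of the windows at stage $n$, for all large $n$. Let $\eta$ fall from $1$ to $0$ on $[L/4,L/4+1]$, in the coordinates of the corresponding barrier. By \eqref{eq:opaque} and Caccioppoli's inequality, the hypothesis of Lemma \ref{lem:barrier} holds. So the spectrum in $(1,3)$ is purely singular. By part (a) and Proposition \ref{prop:switch}, no switch exists there.\qed

\end{document}
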